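# Vanishing Campanato spaces over quasi-Banach function spaces: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Sawano, Tao and Yang proved that the vanishing Campanato spaces of every order α ≥ 0 are unchanged when oscillation is measured in a ball Banach function space X, provided the maximal operator is bounded on X′. We determine exactly which quasi-Banach spaces satisfy this conclusion: those into which exp L embeds uniformly on cubes. For α > 0 a doubling condition suffices, and on the real line no hypothesis is needed. In higher dimensions we give one weighted L¹ space for which the conclusion fails at every order. We also answer two questions of Lerner, Lorist and Ombrosi.

## 1. Introduction

### 1.1. Setting

Functions are real-valued; the complex case follows by taking real and imaginary parts. Cubes in $\mathbb R^n$ are closed and axis-parallel. We write $\ell(Q)$ for side length, $\langle f\rangle_Q$ for the average, and $\mathcal D_k(Q)$ for the $k$-th generation of dyadic subcubes. The uncentred maximal operator over cubes is $M$.

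A *normalized family* $X=\{X_Q\}$ assigns to each cube a quasi-Banach lattice of measurable functions on $Q$, with the Fatou property, such that
$$\|1\|_{X_Q}=1,\qquad \|g+h\|_{X_Q}\le\kappa(\|g\|_{X_Q}+\|h\|_{X_Q}),$$
where $\kappa$ is independent of $Q$. The quasi-norm is $\infty$ outside $X_Q$. Every ball quasi-Banach function space $X$ on $\mathbb R^n$ gives such a family by
$$\|g\|_{X_Q}=\|g1_Q\|_X/\|1_Q\|_X .$$
In this case we call $X$ a *single space*.

Let $\alpha\ge0$ and $s=\lfloor\alpha\rfloor$. Let $\mathcal P_s$ be the polynomials of degree at most $s$. Define $P_Qf\in\mathcal P_s$ by $\int_Q(f-P_Qf)q=0$ for all $q\in\mathcal P_s$, and put
$$\operatorname{osc}_X(f;Q)=\|f-P_Qf\|_{X_Q},\qquad \mathcal O_{\alpha,X}(f;Q)=\ell(Q)^{-\alpha}\operatorname{osc}_X(f;Q).$$
Following [FSTY], we define four nested spaces of locally integrable functions. Each condition is imposed in addition to the preceding ones.

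- $\mathcal L_{\alpha,X}$: the seminorm $\sup_Q\mathcal O_{\alpha,X}(f;Q)$ is finite.
- $\mathrm V\mathcal L_{\alpha,X}$: $\mathcal O_{\alpha,X}(f;Q)\to0$ uniformly as $\ell(Q)\to0$.
- $\mathrm X\mathcal L_{\alpha,X}$: $\mathcal O_{\alpha,X}(f;Q+z)\to0$ as $|z|\to\infty$, for each fixed $Q$.
- $\mathrm C\mathcal L_{\alpha,X}$: $\mathcal O_{\alpha,X}(f;Q)\to0$ uniformly as $\ell(Q)\to\infty$.

For $\alpha=0$ these are $\mathrm{BMO}_X$, $\mathrm{VMO}_X$, $\mathrm{XMO}_X$ and $\mathrm{CMO}_X$. We drop the subscript when $X=L^1$. The property under study is
$$\mathcal L_{\alpha,X}=\mathcal L_\alpha\text{ with equivalent seminorms, and }\mathrm Y\mathcal L_{\alpha,X}=\mathrm Y\mathcal L_\alpha\text{ for }\mathrm Y\in\{\mathrm V,\mathrm X,\mathrm C\}.\tag{$S_\alpha$}$$

Two conditions on $X$ will be used. Put $\|g\|_{\exp L(Q)}=\inf\{\lambda>0:\langle e^{|g|/\lambda}\rangle_Q\le e\}$. The first condition is that, for some constant $A$,
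$$\|g\|_{X_Q}\le A\|g\|_{\exp L(Q)}\quad\text{for all }Q\text{ and }g.\tag{E}$$
The second, for $0<\delta<1$, is
$$\inf\{\|1_F\|_{X_Q}: Q\text{ a cube},\ F\subset Q,\ |F|\ge\delta|Q|\}>0.\tag{$\mathcal A_\delta$}$$

### 1.2. Previous results

Fu, Sawano, Tao and Yang [FSTY, Theorem 1.6] obtain $(S_\alpha)$ for all $\alpha\ge0$ when $X$ is a ball Banach function space and $M$ is bounded on $X'$. Their proof is written out for $\alpha\le1$. The seminorm equivalence under this hypothesis is due to Ho, Izuki and Izuki–Sawano; see the references in [FSTY].

For BMO itself, Lerner, Lorist and Ombrosi [LLO] proved that $\mathrm{BMO}\hookrightarrow\mathrm{BMO}_X$ is equivalent to (E). They obtained the reverse embedding under $(\mathcal A_{1/2})$, using the John–Strömberg theorem. They also showed that (E) implies $(\mathcal A_\delta)$ for some $\delta<1$, but not necessarily for $\delta=1/2$. They asked:

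- Can $\mathrm{BMO}_X\hookrightarrow\mathrm{BMO}$ fail? (Question 6.1)
- Does $\mathrm{BMO}\hookrightarrow\mathrm{BMO}_X$ imply $\mathrm{BMO}_X\hookrightarrow\mathrm{BMO}$? (Question 6.2)

They also posed the second question for the larger space $\mathrm{BMO}^*_X$ of measurable $f$ with $\sup_Q\inf_c\|f-c\|_{X_Q}<\infty$.

Later work retains a hypothesis at least as strong as $(\mathcal A_{1/2})$ for the reverse embedding. Hatano [H] treats Campanato norms with $s=0$, without the Fatou property, assuming $\|1_Q\|_X\|1_Q\|_{X'}\lesssim|Q|$. Hashemi Sababe [HS] assumes $(\mathcal A_\delta)$ with $\delta<1/2$.

### 1.3. New results

**Theorem A.** *For a normalized family $X$, the following are equivalent.*

(a) *Condition (E) holds.*

(b) *$(S_\alpha)$ holds for every $\alpha\ge0$.*

(c) *At least one of the set equalities $\mathrm{BMO}_X=\mathrm{BMO}$, $\mathrm{VMO}_X=\mathrm{VMO}$, $\mathrm{XMO}_X=\mathrm{XMO}$, $\mathrm{CMO}_X=\mathrm{CMO}$ holds.*

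(d) *$\mathrm{CMO}\subset\mathrm{BMO}_X$.*

This replaces the hypothesis of [FSTY] by a necessary and sufficient one. It also answers Question 6.2 affirmatively.

**Theorem B.** *Property $(S_\alpha)$ holds for every $\alpha>0$ in each of the following cases.*

(i) *$X$ is a normalized family satisfying $(\mathcal A_\delta)$ for some $\delta<1$.*

(ii) *$X$ is a single space that is doubling: $\|1_{2Q}\|_X\le D\|1_Q\|_X$ for all $Q$.*

(iii) *$n=1$ and $X$ is an arbitrary single space. The constants then depend only on $\alpha$ and $\kappa$.*

Part (iii) fails in every higher dimension.

**Theorem C.** *Let $n\ge2$, $w(x)=\exp(|x_1+x_2|\,|x|^2)$ and $X=L^1(w)$. For every $\alpha\ge0$,*
$$x_1^{s+1}-x_2^{s+1}\in\mathrm C\mathcal L_{\alpha,X}\setminus\mathcal L_\alpha .$$

In particular $\mathrm{BMO}_X\not\subset\mathrm{BMO}$, which answers Question 6.1. The starred version of Question 6.2 has different answers in the two settings.

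**Theorem D.** *For a single space, $\mathrm{BMO}=\mathrm{BMO}_X=\mathrm{BMO}^*_X$ if and only if (E) holds. For normalized families, (E) does not imply $\mathrm{BMO}^*_X\subset\mathrm{BMO}$.*

For a fixed $\alpha>0$ and $n\ge2$, we give sufficient conditions and a counterexample. We do not claim a characterization in that case.

### 1.4. Examples

**Weights.** Let $0<p<\infty$, and let $w$ be locally integrable and positive a.e. Then $L^p(w)$ satisfies (E) exactly when $w\in A_\infty$. Indeed, testing (E) on indicators gives $w(F)/w(Q)\le(A/\log(|Q|/|F|))^p$. Conversely, the reverse Hölder inequality gives $\|g\|_{X_Q}\lesssim\langle|g|^q\rangle_Q^{1/q}$ for some finite $q$.

Thus $(S_0)$ holds exactly for $w\in A_\infty$. For $\alpha>0$, $(S_\alpha)$ holds for every doubling weight, and for every weight on $\mathbb R$. The corresponding result in [FSTY] requires $p\ge1$ and $w\in A_p$.

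**Translation-invariant spaces.** These are doubling, so they satisfy $(S_\alpha)$ for all $\alpha>0$. By Hölder's inequality, every mixed-norm space $L^{\vec p}$ with $\vec p\in(0,\infty)^n$ also satisfies (E). Even the Banach case $\vec p=(2,1)$ is excluded in [FSTY].

**A space without $(\mathcal A_{1/2})$.** Let $0<\theta<1/2$, $F=\{x:x_1\in\mathbb Z+[0,\theta]\}$ and $\|g\|_X=\|g1_F\|_1+\|g\|_2$. Then $\|1_Q\|_X\simeq|Q|+|Q|^{1/2}$, so $\|g\|_{X_Q}\lesssim\langle|g|^2\rangle_Q^{1/2}$ and Theorem A applies. However, $\|1_{Q\setminus F}\|_{X_Q}\to0$ along $Q=[0,k]^n$, so even $(\mathcal A_{1-\theta})$ fails.

## 2. Mean oscillation from a small part of each cube

The John–Strömberg theorem requires $f$ to be near some constant on more than half of each cube. If the constant is the average, any fixed proportion suffices. Other weak criteria for BMO that depend on non-dyadic cubes appear in [LSSVZ] and [PU].

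**Lemma 2.1.** *Let $f\in L^1(Q_0)$, let $0<\varepsilon<1$, and let $\mu\ge0$ be measurable on $Q_0$. Suppose that every cube $Q\subset Q_0$ satisfies*
$$|\{y\in Q:|f(y)-\langle f\rangle_Q|\le\mu(y)\}|\ge\varepsilon|Q|.$$
*Then*
$$\int_{Q_0}|f-\langle f\rangle_{Q_0}|\le\frac{2\cdot3^n}{\varepsilon}\int_{Q_0}\mu .$$

*Proof.* Put $u=|f-\langle f\rangle_{Q_0}|$ and, for $t>0$,
$$E_t=\{y\in Q_0:|u(y)-t|\le\mu(y)\}.$$
Let $x$ be a Lebesgue point of $f$ with $u(x)>t$. For $0<r\le1$ put $Q^r=x+r(Q_0-x)\subset Q_0$. The function $r\mapsto|\langle f\rangle_{Q^r}-\langle f\rangle_{Q_0}|$ is continuous, vanishes at $r=1$, and tends to $u(x)$ as $r\to0$. Hence it equals $t$ for some $Q=Q^r$.

On this cube $|u-t|\le|f-\langle f\rangle_Q|$. Therefore $|E_t\cap Q|\ge\varepsilon|Q|$, and so $M1_{E_t}(x)\ge\varepsilon$. The weak type inequality gives
$$|\{u>t\}|\le3^n\varepsilon^{-1}|E_t|.$$
Integrate in $t$, using $\int_0^\infty|E_t|\,dt\le2\int_{Q_0}\mu$. ∎

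The order $\varepsilon^{-1}$ is optimal, as $f=x_1$ and $\mu=\varepsilon\ell(Q_0)/2$ show.

Suppose now that $(\mathcal A_{1-\varepsilon})$ holds, with infimum $\gamma$. Then
$$\|g\|_{X_Q}\le\lambda\quad\Longrightarrow\quad|\{y\in Q:|g(y)|\le\lambda/\gamma\}|\ge\varepsilon|Q|.\tag{2.1}$$
Indeed, for $t>\lambda/\gamma$ the indicator of $\{|g|>t\}$ has quasi-norm less than $\gamma$. This set therefore has measure less than $(1-\varepsilon)|Q|$. Let $t\downarrow\lambda/\gamma$.

Lemma 2.1 with constant $\mu$ now gives, for $s=0$,
$$\operatorname{osc}(f;Q)\le\frac{2\cdot3^n}{\varepsilon\gamma}\sup_{R\subset Q}\operatorname{osc}_X(f;R).\tag{2.2}$$

We also recall from [LLO] why (E) implies $(\mathcal A_{1-\varepsilon})$ for some $\varepsilon$. For $F\subset Q$,
$$\|1_F\|_{\exp L(Q)}\le1/\log(|Q|/|F|).\tag{2.3}$$
Take $\varepsilon=e^{-2\kappa A}$. If $|F|\ge(1-\varepsilon)|Q|$, then $\|1_{Q\setminus F}\|_{X_Q}\le1/(2\kappa)$. The quasi-triangle inequality gives $\|1_F\|_{X_Q}\ge1/(2\kappa)$.

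## 3. Comparing a cube with its children

Fix $s\ge0$ and put
$$\Delta(f;Q)=\max_{Q'\in\mathcal D_1(Q)}\|P_{Q'}f-P_Qf\|_{L^\infty(Q)}.$$
The standard bound $\|P_Rg\|_{L^\infty(R)}\lesssim\langle|g|\rangle_R$, applied to $g=f-f(x)$, shows that $P_Rf(x)\to f(x)$ as $R\ni x$ shrinks to a Lebesgue point $x$. Telescoping gives
$$\|f-P_Qf\|_{L^\infty(Q)}\le\sum_{k\ge0}\max_{R\in\mathcal D_k(Q)}\Delta(f;R).\tag{3.1}$$

**Proposition 3.1.** *Assume (i), (ii) or (iii) of Theorem B. There are $\sigma,C>0$ with the following property. For every cube $Q$ and $f\in L^1(Q)$, there is a finite family $\mathcal F$ of cubes $R\subset Q$ with $\ell(R)\ge\sigma\ell(Q)$ such that*
$$\Delta(f;Q)\le C\max_{R\in\mathcal F}\operatorname{osc}_X(f(\cdot-z);R+z)\qquad\text{for all }z\in\mathbb R^n.$$

Translating $X$ preserves each hypothesis and its constants. The families constructed below depend on $X$ only through those constants. It therefore suffices to treat $z=0$.

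In each case we write $\lambda=\max_{R\in\mathcal F}\operatorname{osc}_X(f;R)$, and we may assume $\lambda<\infty$.

### Case (i)

We use a Remez-type inequality: if $F\subset Q$ and $|F|\ge\theta|Q|$, then
$$\|p\|_{L^\infty(Q)}\le C(n,s,\theta)\sup_F|p|\qquad(p\in\mathcal P_s).\tag{3.2}$$
Otherwise, scaling and compactness would produce a nonzero polynomial vanishing on a set of positive measure.

Let $\varepsilon,\gamma$ be as in (2.1), and put $N=\lceil2^{n+1}/\varepsilon\rceil$. Fix a child $Q'$ and let $d=\|P_{Q'}f-P_Qf\|_{L^\infty(Q)}$.

Shrink $Q$ continuously to $Q'$, keeping their common vertex fixed. The projection of $f$ varies continuously. Hence there are cubes $Q'\subset R_j\subset Q$, $1\le j\le N$, whose projections $p_j=P_{R_j}f$ satisfy
$$\|p_j-P_Qf\|_{L^\infty(Q)}=jd/N.$$
Let $\mathcal F$ consist of these cubes, for all children $Q'$.

By (2.1), each set $F_j=\{y\in R_j:|f-p_j|\le\lambda/\gamma\}$ has measure at least $2^{-n}\varepsilon|Q|$. Thus
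$$\sum_{i<j}|F_i\cap F_j|\ge\sum_j|F_j|-|Q|\ge|Q|.$$
Some pair $i<j$ therefore has $|F_i\cap F_j|\ge N^{-2}|Q|$. On this intersection $|p_i-p_j|\le2\lambda/\gamma$. By (3.2),
$$d/N\le\|p_i-p_j\|_{L^\infty(Q)}\lesssim\lambda .$$

### Case (ii)

Take $\mathcal F=\{Q\}\cup\mathcal D_1(Q)$, and let $p=P_{Q'}f-P_Qf$ for a child $Q'$. Equivalence of norms on $\mathcal P_s$ gives
$$\|p\|_{L^\infty(Q)}+\ell(Q)\|\nabla p\|_{L^\infty(Q)}\lesssim\|p\|_{L^\infty(Q')}.$$
Hence there is a cube $R\subset Q'$ of side $c(n,s)\ell(Q)$ on which $|p|\gtrsim\|p\|_{L^\infty(Q)}$. Consequently
$$\|p\|_{L^\infty(Q)}\|1_R\|_X\lesssim\|(f-P_Qf)1_Q\|_X+\|(f-P_{Q'}f)1_{Q'}\|_X\le2\lambda\|1_Q\|_X.$$
Doubling gives $\|1_Q\|_X\lesssim\|1_R\|_X$, which finishes this case.

### Case (iii)

On the line, it is enough to control the projections at one point.

**Lemma 3.2.** *There is an even integer $N=N(s)$ with the following property. Let $I=[0,N]$, $S_j=[j,j+1]$ for $0\le j<N$, and $f\in L^1(I)$. Suppose that, for some $k$ and some $\xi\in S_k$,*
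$$|P_Jf(\xi)-P_If(\xi)|\le\lambda\quad\text{for all intervals }J\text{ with }S_k\subset J\subset I.$$
*Then $\Delta(f;I)\le C_s\lambda$.*

*Proof.* Let $K_J$ be the reproducing kernel of $\mathcal P_s$ in $L^2(J)$. The Legendre expansion gives
$$K_{[0,1]}(0,1)=\sum_{i=0}^s(-1)^i(2i+1)=(-1)^s(s+1)\ne0.$$
Choose an integer $m\ge2$ such that $K_{[0,1]}(u,1)\ne0$ for $0\le u\le1/m$. Set $N=2m(m+1)$.

All constants below depend only on $s$. Write $J\sim J'$ if $\|P_Jf-P_{J'}f\|_{L^\infty(I)}\lesssim\lambda$.

*Step 1: moving one endpoint.* We claim that, for integers $a,b,j$,
$$[a,N]\sim S_j\quad\text{if }0\le a\le k\text{ and }a+m(k+1-a)\le j\le N-1,\tag{R}$$
$$[0,b]\sim S_j\quad\text{if }k+1\le b\le N\text{ and }0\le j\le b-1-m(b-k).\tag{L}$$
The statements are mirror images, so we prove (R).

For $t\in[j,N]$ put $v_t=P_{[a,t]}f$ and $r(t)=f(t)-v_t(t)$. The coefficients of $v_t$ are absolutely continuous in $t$, because the moments of $f$ are absolutely continuous and the Gram matrix is smooth and invertible. Differentiating $\int_a^t(f-v_t)q=0$ gives $\int_a^t(\partial_tv_t)q=r(t)q(t)$ for $q\in\mathcal P_s$. Thus, for a.e. $t$,
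$$\partial_tv_t(y)=r(t)K_{[a,t]}(y,t).\tag{3.3}$$

The function $T(t)=v_t(\xi)-P_If(\xi)$ satisfies $|T|\le\lambda$ and $T'=rG$, where
$$G(t)=\frac1{t-a}K_{[0,1]}\Big(\frac{\xi-a}{t-a},1\Big).$$
Here $0\le(\xi-a)/(t-a)\le1/m$ and $1\le t-a\le N$. Hence $\|1/G\|_{C^1[j,N]}\lesssim1$. Integration by parts gives
$$\Big|\int_{t_1}^{t_2}r\varphi\Big|=\Big|\int_{t_1}^{t_2}T'\,\frac{\varphi}{G}\Big|\lesssim\lambda\|\varphi\|_{C^1[j,N]}\qquad(j\le t_1\le t_2\le N).\tag{3.4}$$

For $y\in I$, take $\varphi(t)=K_{[a,t]}(y,t)$. By (3.3), we obtain $\|v_t-v_N\|_{L^\infty(I)}\lesssim\lambda$ for all $t\in[j,N]$. Next,
$$P_{S_j}f(y)-v_N(y)=\int_{S_j}\big(r(t)+v_t(t)-v_N(t)\big)K_{S_j}(y,t)\,dt.$$
This is $O(\lambda)$ by the preceding bound and (3.4). So (R) holds.

*Step 2: assembling the intervals.* By reflection, assume $k\le N/2-1$. Put $p=P_{S_{N-1}}f$. Call an interval $J\subset I$ with integer endpoints *good* if $J\sim S_{N-1}$. Equivalently,
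$$\Big|\int_J(f-p)y^i\,dy\Big|\lesssim\lambda\qquad(0\le i\le s).$$
Thus an interval is good if it is a non-overlapping union of good intervals, or the difference of two nested good intervals. We use these operations a number of times bounded in terms of $s$.

By (R) with $j=N-1$, the interval $[a,N]$ is good whenever $\max(0,k-m)\le a\le k$. By (R) with $a=k$, every $S_j$ with $j\ge k+m$ is good.

We show that $I$ is good. If $k\le m$, take $a=0$ above. If $k>m$, then $S_{k-m}$ is good, being the difference of $[k-m,N]$ and $[k-m+1,N]$. By (L) with $b=k+1$, all of $S_0,\dots,S_{k-m}$ are then good. Together with $[k-m+1,N]$, they make up $I$.

Next, one half of $I$ is good. If $k+m\le N/2$, the right half is a union of good cells. Otherwise $k>m^2>m$, so $S_0$ is good. Also $N/2-k\le m-1$, so (L) applies with $b=N/2$ and $j=0$. The left half is then good.

The other half is good by subtraction. Hence $\Delta(f;I)\lesssim\lambda$. ∎

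We now prove case (iii) of Proposition 3.1. Affine changes of variable preserve the class of single spaces with constant $\kappa$, so assume $Q=I=[0,N]$. For each $k$, the set
$$V_k=\{P_Jf-P_If:S_k\subset J\subset I\}\subset\mathcal P_s$$
is compact. Choose a basis of its span, consisting of elements $P_{J_{k,i}}f-P_If$ of $V_k$, with maximal absolute determinant. It has at most $s+1$ elements. By Cramer's rule, every element of $V_k$ has coefficients in $[-1,1]$ in this basis. Hence
$$|v|\le H_k:=\sum_i|P_{J_{k,i}}f-P_If|\quad\text{pointwise, for every }v\in V_k.$$
Let $\mathcal F$ consist of $I$ and all the $J_{k,i}$. This family does not depend on $X$.

Choose $k$ maximizing $\|1_{S_k}\|_X$. Then $\|1_I\|_X\lesssim\|1_{S_k}\|_X$, and
$$\Big(\min_{S_k}H_k\Big)\|1_{S_k}\|_X\lesssim\sum_i\Big(\|(f-P_{J_{k,i}}f)1_{J_{k,i}}\|_X+\|(f-P_If)1_I\|_X\Big)\lesssim\lambda\|1_I\|_X.$$
So $H_k(\xi)\lesssim\lambda$ at some $\xi\in S_k$. Lemma 3.2 gives $\Delta(f;I)\lesssim\lambda$, with constants depending only on $s$ and $\kappa$. This completes the proof of Proposition 3.1. ∎

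## 4. Proofs of Theorems A and B

We compare $X$ with the normalized family
$$Z_Q=\exp L(Q)\ \text{ if }\alpha=0,\qquad Z_Q=L^\infty(Q)\ \text{ if }\alpha>0.$$
These are Banach spaces, and the family is translation invariant. The definitions and convexity give, for $R\subset Q$,
$$\langle|g|\rangle_Q\le\|g\|_{Z_Q},\qquad\|g\|_{Z_R}\le\frac{|Q|}{|R|}\|g\|_{Z_Q},\qquad\|g\|_{Z_Q}\le\max_{S\in\mathcal D_k(Q)}\|g\|_{Z_S}.\tag{4.1}$$

The condition defining $\mathrm X\mathcal L_{\alpha,X}$ is not assumed to be uniform in the side length. The finite families in Proposition 3.1 let us handle this.

**Lemma 4.1.** *Suppose that $X$ satisfies the conclusion of Proposition 3.1 and that $\|\cdot\|_{X_Q}\le A\|\cdot\|_{Z_Q}$ for all $Q$. Then*
$$\mathrm V\mathcal L_{\alpha,Z}\cap\mathrm X\mathcal L_{\alpha,X}\subset\mathrm X\mathcal L_{\alpha,Z}.$$

*Proof.* Let $f$ belong to the left side and fix $Q$. The functions
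$$g_z=f(\cdot+z)-P_Q(f(\cdot+z))$$
form a bounded set in $Z_Q$. The operator $\Pi_kg=\sum_{R\in\mathcal D_k(Q)}1_RP_Rg$ is bounded on $Z_Q$ and has finite rank. By (4.1),
$$\sup_z\|g_z-\Pi_kg_z\|_{Z_Q}\le\sup_{\ell(R)=2^{-k}\ell(Q)}\operatorname{osc}_Z(f;R)\longrightarrow0\qquad(k\to\infty).$$
Hence $\{g_z\}$ is relatively compact in $Z_Q$. It suffices to show that every limit $g=\lim g_{z_j}$ with $|z_j|\to\infty$ is zero.

For each fixed cube $R\subset Q$,
$$\operatorname{osc}_X(g(\cdot-z_j);R+z_j)\le\kappa\operatorname{osc}_X(f;R+z_j)+\kappa A\operatorname{osc}_Z(g-g_{z_j};R)\longrightarrow0.$$
Apply Proposition 3.1 to $g$ on any cube $S\subset Q$. Its family $\mathcal F$ is finite and independent of $j$, so $\Delta(g;S)=0$. By (3.1), $g=P_Qg$. Finally, $P_Qg=\lim P_Qg_{z_j}=0$. ∎

### Proof of Theorem B

We have $\operatorname{osc}_X\le\operatorname{osc}_Z$ because $\|1\|_{X_Q}=1$. For the converse direction, put
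$$\beta(t)=\sup\{\mathcal O_{\alpha,X}(f;R):\sigma t\le\ell(R)\le t\}.$$
Proposition 3.1 and (3.1) give
$$\mathcal O_{\alpha,Z}(f;Q)\le C\sum_{k\ge0}2^{-k\alpha}\beta(2^{-k}\ell(Q)).$$
Since $\alpha>0$, the seminorms of $\mathcal L_{\alpha,X}$ and $\mathcal L_{\alpha,Z}$ are equivalent.

If $\beta$ is bounded and tends to zero at $0$, or at $\infty$, then so does the sum as a function of $\ell(Q)$, by dominated convergence. Lemma 4.1 handles translations.

Thus all four spaces defined by $X$ equal those defined by $Z$. The same applies to $L^1$, which satisfies (ii). This proves $(S_\alpha)$. ∎

### Proof of Theorem A

**(a) ⇒ (b).** By Section 2, $(\mathcal A_{1-\varepsilon})$ holds for some $\varepsilon>0$. Theorem B(i) therefore covers $\alpha>0$.

Let $\alpha=0$. Condition (E), the John–Nirenberg inequality [JN] on $Q$, and (2.2) give
$$\operatorname{osc}_X(f;Q)\lesssim\operatorname{osc}_Z(f;Q)\lesssim\sup_{R\subset Q}\operatorname{osc}(f;R)\lesssim\sup_{R\subset Q}\operatorname{osc}_X(f;R).$$
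Hence $\mathrm{BMO}_X=\mathrm{BMO}_Z=\mathrm{BMO}$ with equivalent seminorms, and $\mathrm{VMO}_X=\mathrm{VMO}_Z=\mathrm{VMO}$. Lemma 4.1, applied to $X$ and to $L^1$, gives $\mathrm{XMO}_X=\mathrm{XMO}_Z=\mathrm{XMO}$.

It remains to treat large cubes. By Uchiyama's theorem [U], CMO is the closure of $C_c^\infty$ in BMO. For $h\in C_c^\infty$, (E) and (2.3) show that $\operatorname{osc}_X(h;Q)\to0$ uniformly as $\ell(Q)\to\infty$. The seminorm equivalence then gives $\mathrm{CMO}\subset\mathrm{CMO}_X$.

Conversely, let $f\in\mathrm{CMO}_X$ and $\eta>0$. Choose $0<a<L$ so that $\operatorname{osc}_X(f;R)\le\eta$ whenever $\ell(R)\notin[a,L]$. If $\ell(R)\in[a,L]$ and $x\in R$, then (E) and (4.1) give
$$\operatorname{osc}_X(f;R)\le2A(2L/a)^n\operatorname{osc}_Z(f;x+[-L,L]^n).$$
The right side tends to zero as $|x|\to\infty$, since $f\in\mathrm{XMO}_Z$. So there is a ball $B$ such that $\operatorname{osc}_X(f;R)\le\eta$ for every cube $R\not\subset B$.

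By (2.1), Lemma 2.1 applies on every cube with
$$\mu=\gamma^{-1}\big(\eta+\|f\|_{\mathrm{BMO}_X}1_B\big).$$
It yields
$$\operatorname{osc}(f;Q)\lesssim\eta+\|f\|_{\mathrm{BMO}_X}|B|/|Q|,$$
with a constant independent of $\eta$. Thus $f\in\mathrm{CMO}$.

**(b) ⇒ (c) ⇒ (d)** is immediate.

**(d) ⇒ (a).** The sets $\{f\in\mathrm{CMO}:\|f\|_{\mathrm{BMO}_X}\le k\}$, $k\in\mathbb N$, cover the Banach space CMO modulo constants. They are closed. Indeed, if $f_j\to f$ in BMO, then on each cube a subsequence of $f_j-\langle f_j\rangle_Q$ converges a.e. to $f-\langle f\rangle_Q$, and the Fatou property applies.

By Baire's theorem, one of these sets contains a ball. Taking differences and scaling gives
$$\|h\|_{\mathrm{BMO}_X}\le C\|h\|_{\mathrm{BMO}}\qquad(h\in\mathrm{CMO}).\tag{4.2}$$
Mollification does not increase the BMO seminorm. By the Fatou property, (4.2) therefore extends to all bounded, compactly supported $h$.

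We finish with the test function argument of [LLO]. Let $g$ be bounded on $Q$ with $\langle e^{|g|}\rangle_Q\le e$, and put
$$h=\max\{0,\log M(e^{|g|}1_Q)\}.$$
This function is bounded and compactly supported, and $h\ge|g|$ a.e. on $Q$. The Coifman–Rochberg theorem [CR] states that $\|\log Mv\|_{\mathrm{BMO}}\le C_n$ whenever $0<Mv<\infty$ a.e. Hence $\|h\|_{\mathrm{BMO}}\lesssim1$.

The weak type inequality gives $|\{h>t\}|\le3^ne^{1-t}|Q|$ for $t>0$, so $\langle h\rangle_Q\le3^ne$. Therefore
$$\|g\|_{X_Q}\le\kappa\big(\|h\|_{\mathrm{BMO}_X}+\langle h\rangle_Q\big)\lesssim1.$$
Truncation, the Fatou property and homogeneity give (E). ∎

## 5. Proof of Theorem C

Put $\psi(x)=(x_1+x_2)|x|^2$, so that $w=e^{|\psi|}$. Since $w$ is continuous and $w\ge1$, $X=L^1(w)$ is a ball Banach function space. For $Q=\prod_i[a_i,a_i+\ell]$ define
$$h_Q(x)=(x_1-a_1)-(x_2-a_2),\qquad d(Q)=\|h_Q\|_{X_Q},$$
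$$\rho=\max_Q|x|,\qquad\Psi=\max_Q|\psi|.$$
Note that $|h_Q|\le\ell\le2\rho$ on $Q$. We show that, for large $\rho$, the weight on $Q$ concentrates where $h_Q$ is small.

*Step 1.* There is $c=c(n)>0$ such that
$$\Psi-|\psi(x)|\ge c\rho^2|h_Q(x)|\qquad(x\in Q).\tag{5.1}$$

For $i=1,2$ we have $\partial_i\psi=|x|^2+2x_i(x_1+x_2)\ge|x|^2/2$. Hence, for $v=(v_1,v_2,0,\dots,0)$ with $v_1,v_2\ge0$,
$$\psi(x+v)-\psi(x)\ge\frac{v_1+v_2}2\int_0^1|x+tv|^2dt\ge\frac{v_1+v_2}2\max\Big\{\frac{|x|^2}4,\frac{|v|^2}{12}\Big\}.\tag{5.2}$$

If $\psi(x)\ge0$, take $v_i=a_i+\ell-x_i$ for $i=1,2$. Then $x+v\in Q$ and $v_1+v_2\ge|h_Q(x)|$, so
$$\Psi-|\psi(x)|\ge|x|^2|h_Q(x)|/8.$$
Since $\psi$ is odd, the same bound follows for $\psi(x)\le0$ by passing to $-Q$. This proves (5.1) when $|x|\ge\theta\rho$, for any fixed $\theta\in(0,1/2)$.

If $|x|<\theta\rho$, then $\sqrt n\,\ell\ge\rho/2$. Applying (5.2) at the vertex $a$ with $v_1=v_2=\ell$ gives $\Psi\ge\ell^3/12\ge c_n\rho^3$. On the other hand, $|\psi(x)|\le2\theta^3\rho^3$. For sufficiently small $\theta=\theta(n)$, (5.1) follows from $|h_Q|\le2\rho$.

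*Step 2.* We show that $d(Q)\to0$ uniformly as $\rho\to\infty$.

On $Q$ we have $|\nabla\psi|\lesssim\rho^2$. Integrating over a subcube of side $\min(\ell,\rho^{-2})$ containing a maximum point of $|\psi|$ gives
$$w(Q)\gtrsim e^\Psi\min(\ell,\rho^{-2})^n.$$
Fix $\eta>0$. If $\ell\le\eta$, then $d(Q)\le\eta$. Otherwise, split $Q$ according to whether $|h_Q|\le\eta$ and use (5.1):
$$d(Q)\le\eta+C\rho^{n+1}\min(\eta,\rho^{-2})^{-n}e^{-c\eta\rho^2}.$$
The last term tends to zero as $\rho\to\infty$, which proves the claim.

Since also $d(Q)\le\ell\le2\rho$, the quantity $d(Q)$ is bounded over all cubes. It tends to zero for small cubes, for distant cubes and for large cubes.

*Step 3.* Let $f=x_1^{s+1}-x_2^{s+1}$. Let $q$ be the monic polynomial of degree $s+1$ orthogonal to all lower-degree polynomials on $[0,1]$. By Fubini's theorem,
$$f-P_Qf=\ell^{s+1}\Big[q\Big(\frac{x_1-a_1}\ell\Big)-q\Big(\frac{x_2-a_2}\ell\Big)\Big].$$
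Thus $\mathcal O_\alpha(f;Q)=c_s\ell^{s+1-\alpha}$ with $c_s>0$. Since $s+1>\alpha$, we have $f\notin\mathcal L_\alpha$.

The same formula gives $|f-P_Qf|\lesssim\ell^s|h_Q|$ on $Q$. Using $d(Q)\le\ell$ and $s\le\alpha$, we obtain
$$\mathcal O_{\alpha,X}(f;Q)\lesssim\ell^{s-\alpha}d(Q)\le d(Q)^{s+1-\alpha}.$$
By Step 2, $f\in\mathrm C\mathcal L_{\alpha,X}$. ∎

## 6. Proof of Theorem D

**Single spaces.** By Theorem A and the trivial inclusion $\mathrm{BMO}_X\subset\mathrm{BMO}_X^*$, it suffices to show that (E) implies $\mathrm{BMO}^*_X\hookrightarrow\mathrm{BMO}$.

Let $\varepsilon,\gamma$ be as in (2.1). Iterating $(\mathcal A_{1-\varepsilon})$ along nested cubes gives $\|1_Q\|_X\lesssim\|1_{Q'}\|_X$ for every child $Q'$ of $Q$.

After scaling $f$, choose constants $b_Q$ with $\|f-b_Q\|_{X_Q}\le1$ for all $Q$. Then
$$|b_Q-b_{Q'}|\,\|1_{Q'}\|_X\le2\kappa\|1_Q\|_X,$$
so $|b_Q-b_{Q'}|\le B$ for a constant $B$ independent of $f$ and $Q$. Also, (2.1) shows that at every point $x$ of approximate continuity of $f$,
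$$\limsup_{Q\ni x,\ \ell(Q)\to0}|b_Q-f(x)|\le1/\gamma.$$

Fix $Q_0$ and put $u=|f-b_{Q_0}|$ on $Q_0$. For $t>0$, the maximal dyadic subcubes $Q$ with $|b_Q-b_{Q_0}|>t$ cover almost all of $\{u>t+1/\gamma\}$. By maximality, each has $|b_Q-b_{Q_0}|\le t+B$. Applying (2.1) on each and summing gives
$$|\{u>t+1/\gamma\}|\le\varepsilon^{-1}|\{|u-t|\le B+1/\gamma\}|.$$
Integration in $t$ yields
$$\langle u\rangle_{Q_0}\le1/\gamma+2(B+1/\gamma)/\varepsilon.$$
Thus $f$ is locally integrable and $\|f\|_{\mathrm{BMO}}\lesssim1$.

**General families.** Let $f(x)=0$ for $x_1<2$, and $f(x)=k^2$ for $2^k\le x_1<2^{k+1}$, $k\ge1$. Its jumps are unbounded, so $f\notin\mathrm{BMO}$.

Every cube $Q$ contains a set $F_Q$ with $|F_Q|\ge|Q|/8$ on which $f$ is constant. To see this, let $[a,b]$ be the first side of $Q$. If it meets at most two intervals of constancy, one of them occupies at least half. Otherwise it contains an interval of constancy of length at least $b/4$. This suffices when $a\ge-b$. When $a<-b$, use $[a,0]$.

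Define
$$\|g\|_{X_Q}=\max\Big\{\frac1{|F_Q|}\int_{F_Q}|g|,\ \frac{\langle|g|\rangle_Q}{1+\sup_Qf}\Big\}.$$
This is a normalized family of Banach function spaces. It satisfies (E), since $\|g\|_{X_Q}\le8\langle|g|\rangle_Q$. If $b_Q$ is the value of $f$ on $F_Q$, then $\|f-b_Q\|_{X_Q}\le1$. Hence $f\in\mathrm{BMO}^*_X\setminus\mathrm{BMO}$. ∎
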